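\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\lra}{\longrightarrow}
\newcommand{\mcg}{\pi_0\mathit{Diff}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rem}{\medskip\noindent\underline{Remark:} }

\title{On the Clifford Group and the Mapping Class Groups\\
of Highly Connected $4k$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kreck computed the mapping class group of a closed $(n-1)$-connected almost parallelizable $2n$-manifold up to two extension problems. We solve both problems for every even $n\geq4$ and every such manifold. The group is built from the orthogonal group of the intersection form, the group of homotopy $(2n+1)$-spheres and the real Clifford group $2^{1+2m}_+.O^+_{2m}(\F_2)$. For $\#^g(S^n\times S^n)$ we obtain a finite presentation in every genus, and we give necessary and sufficient conditions for the extensions to split.
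\end{abstract}

\section{Introduction}

Let $M$ be a closed oriented smooth $(n-1)$-connected almost parallelizable manifold of dimension $2n\geq6$, for example $W_g=\#^g(S^n\times S^n)$. Our subject is its mapping class group $\mcg(M)$, which consists of the orientation preserving diffeomorphisms up to isotopy. Kreck \cite{Kreck} described this group by two exact sequences and left the extensions undetermined.

Krylov \cite{Krylov} determined them for $S^3\times S^3$ (see also \cite{Fried}). He identified the group with a central extension of the Jacobi group by $\Theta_7$ and found a presentation. After further work of Crowley \cite{Crowley} and of Galatius and Randal-Williams \cite{GRW}, Krannich \cite{Kra} solved the problems for $W_g$ for all odd $n$. For even $n$ he computed the abelianizations, and he pointed out that both extension problems require new arguments. Genus one was studied by Sato \cite{Sato}, and the exceptional case $n=6$ in \cite{GRW}.

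Here we treat all even $n\geq 4$, with no restriction on the rank or the signature of the intersection form. The paper has two parts. The first contains the main result, Theorem~\ref{main}, which identifies $\mcg(M)$ with an explicit algebraic model. If $n\neq6$ and $8\nmid n$, then for $W_g$ it reads
$$
\mcg(W_g)\cong\Bigl(\Theta_{2n+1}\times\bigl(O_{g,g}(\Z)\times_{O^+_{2g}(\F_2)}\cC_g\bigr)\Bigr)\Big/\langle(\Sigma_K,-1)\rangle,
$$
where $\cC_g$ is the real Clifford group and $\Sigma_K$ is the Kervaire sphere. If $8\mid n$, the Clifford group enters twice. Theorem~\ref{pres} converts the model into generators and relations. The second part is about splittings. Krannich showed that $\mcg(W_g)/\Theta_{2n+1}$ is a semidirect product for odd $n\neq3,7$. For even $n\neq6$ this turns out to fail as soon as $g\geq3$, and the failure persists in the group of homotopy equivalences.

We keep Kreck's hypothesis that $M$ is almost parallelizable, which is automatic for $n\equiv6\pmod 8$. The group $\Theta_{2n+1}$ and Kreck's homotopy sphere $\Sigma_M$, which vanishes for $W_g$, enter our answer as they enter his.

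\section{A presentation of the mapping class group}

We first recall Kreck's theorem. We then compute the factor group by the homotopy spheres, using linking numbers in $S^{2n+1}$. The remaining central extension is found by hand for $S^n\times S^n$, and a cohomological argument shows that this case determines all the others. From now on $n\geq4$ is even and $\Theta=\Theta_{2n+1}$. We write $[x,y]=xyx^{-1}y^{-1}$.

\subsection{Exact sequences of Kreck and handlebodies of Wall}

Let $L=H_n(M;\Z)$, which we assume to be nonzero, and let $M_0$ be the complement of an open disk in $M$. The intersection form $v\cdot w$ on $L$ is even and unimodular, so $L$ has even rank $2m$. The normal bundle of an embedded $n$-sphere is stably trivial and is therefore determined by the self-intersection number. Hence the group $\Aut\,H_n(M)$ of \cite{Kreck} is the whole orthogonal group $O(L)$.

Put $P=\pi_n(SO(n+1))$, and let $\tau\in P$ classify the tangent bundle of $S^{n+1}$. Since $n$ is even, $\pi_n(SO(n))$ maps onto $P$. By \cite{Ker},
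$$
P\cong\Z_2^{\,d},\qquad
d=\begin{cases}0&\text{if } n=6,\\ 2&\text{if } 8\mid n,\\ 1&\text{otherwise,}\end{cases}
$$
and $\tau\neq0$ unless $n=6$. Up to order there is exactly one basis $a_1,\dots,a_d$ of $P$ with
$$a_1+\dots+a_d=\tau .$$
We fix this basis. We identify $V=\Hom(L,P)$ with $L\otimes P$ by means of the intersection form.

Let $\Gamma(M)$ be the group of isotopy classes of diffeomorphisms of $M_0$ that are the identity near the boundary, and let $T(M)$ be the subgroup acting trivially on $L$. The following statement is \cite[Proposition 3 and Theorem 2]{Kreck}, where pseudo-isotopy may be replaced by isotopy by Cerf's theorem.

\medskip\noindent{\bf Theorem (Kreck).} {\it There are exact sequences
\begin{gather}
1\lra T(M)\lra\Gamma(M)\lra O(L)\lra1,\label{K1}\\
0\lra\Theta\lra T(M)\stackrel{\chi}{\lra}V\lra0.\label{K2}
\end{gather}
Moreover $\mcg(M)=\Gamma(M)/\langle\Sigma_M\rangle$, where $\Sigma_M\in\Theta$ is the Dehn twist along $\partial M_0$. If $M$ bounds a framed manifold, then $\Sigma_M=0$.}
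\medskip

The subgroup $\Theta$ is represented by diffeomorphisms supported in a disk. It is central, since the disk can be moved close to the boundary. To define $\chi(f)(v)$, isotope $f$ to be the identity on an embedded sphere representing $v$, and let $\nu$ be the normal bundle of this sphere. The derivative of $f$ is then an automorphism of the trivial bundle $\nu\oplus\R$, and so gives an element of $P$.

We also need Wall's description \cite{Wall} of the manifolds $N$ obtained by attaching $(n+1)$-handles to $D^{2n+2}$. Normal bundles of embedded spheres define a function $\alpha:H_{n+1}(N)\to P$ with
\begin{equation}\label{wall}
\alpha(x+y)=\alpha(x)+\alpha(y)+(x\cdot y)\,\tau .
\end{equation}
The function $\alpha$ and the skew intersection form determine $N$ up to diffeomorphism. Since $2P=0$, we have $\alpha(-x)=\alpha(x)$.

\begin{lem}\label{double}
$M_0\times\R$ embeds in $S^{2n+1}$, and $M\#(-M)\cong W_{2m}$.
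\end{lem}
\begin{proof}
The manifold $M_0$ is a disk with $2m$ handles of index $n$. In $M_0\times[0,1]$ these handles are attached along $(n-1)$-spheres in $S^{2n}$, which form a trivial link. Their framings lie in the stable group $\pi_{n-1}(SO(n+1))$ and vanish because $M_0$ is parallelizable. So $M_0\times[0,1]\cong\natural^{2m}(S^n\times D^{n+1})$, and the boundary of this manifold is $M\#(-M)$.
\end{proof}

\subsection{The Clifford group and the factor group $\Gamma(M)/\Theta$}

Fix an orientation preserving embedding $j:M_0\times\R\to S^{2n+1}$. Its Seifert form $\theta(v,w)$ is the linking number of $j(v\times0)$ and $j(w\times1)$. It satisfies $\theta(v,w)+\theta(w,v)=\pm\, v\cdot w$. Put $\bar L=L/2L$, and let $E$ be the set $\bar L\times\{\pm1\}$ with the product
$$(v,\epsilon)(w,\epsilon')=\bigl(v+w,\ \epsilon\epsilon'(-1)^{\theta(v,w)}\bigr).$$
An element over $v$ has square $(-1)^{v\cdot v/2}$, and elements over $v$ and $w$ have commutator $(-1)^{v\cdot w}$.

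An indefinite even unimodular lattice is a sum of hyperbolic planes and copies of $\pm E_8$ \cite[Ch.~V]{Serre}. Adding a hyperbolic plane to $L$, we see that the quadratic form $v\cdot v/2$ on $\bar L$ has Arf invariant zero. Thus $E$ is the extraspecial group $2^{1+2m}_+$, and the orthogonal group $O(\bar L)$ of this quadratic form is $O^+_{2m}(\F_2)$.

We recall some standard facts (see \cite[\S2]{NRS}). Up to isometry, $E$ has one irreducible orthogonal representation in which $-1$ acts as $-\id$. It has dimension $2^m$ and is absolutely irreducible. The {\it real Clifford group} $\cC=\cC_m$ is the normalizer of $E$ in $O(2^m)$. One has
$$\cC/\{\pm1\}=\Aut(E),\qquad \cC/E=O(\bar L).$$

\begin{dfn}
Let $C(L)\subset O(L)\times\cC^{\,d}$ be the group of tuples $(\gamma;u_1,\dots,u_d)$ whose entries all have the same image in $O(\bar L)$. Define $Q(L)\subset O(L)\times\Aut(E)^d$ by the same condition, and let $\pi:C(L)\to Q(L)$ be the projection.
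\end{dfn}

The kernel of $\pi$ is central and has a basis $z_1,\dots,z_d$, where $z_k$ has $u_k=-1$ and all other entries $1$. The automorphisms of $E$ that are trivial on $\bar L$ form the group $\Hom(L,\Z_2)$. Using the basis $a_1,\dots,a_d$, we get an exact sequence
\begin{equation}\label{Qseq}
0\lra V\lra Q(L)\lra O(L)\lra1 .
\end{equation}
For $d=1$ these groups are familiar from the theory of lattice vertex algebras \cite{FLM}.

Suppose that $L=L'\oplus L''$ and $\theta=\theta'\oplus\theta''$. Then $E$ is the central product of $E'$ and $E''$, and its representation is the tensor product of theirs. This gives compatible {\it block sum} homomorphisms $C(L')\times C(L'')\to C(L)$ and $Q(L')\times Q(L'')\to Q(L)$.

We now let diffeomorphisms act on $E$. For odd $n$ the authors of \cite{Crowley,Kra} use the action on stable framings. Stable framings cannot detect $\tau$, so we use framings of knots instead.

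A {\it framed sphere} is an orientation preserving embedding $\phi:S^n\times D^{n+1}\to M_0\times\R$. Its twist by $a\in P$ is $\phi_a(x,y)=\phi(x,a(x)y)$. Every class in $L$ is represented by a framed sphere. Homotopic embeddings of $S^n$ in a simply connected $(2n+1)$-manifold are isotopic \cite{Hae}, so this framed sphere is unique up to isotopy and twisting. Attach a handle to $D^{2n+2}$ along $j\phi$, let $x_\phi$ be the resulting generator of $H_{n+1}$, and put
$$\ell(\phi)=\alpha(x_\phi)\in P.$$

\begin{lem}\label{link}
{\rm(a)} $\ell(\phi_a)=\ell(\phi)+a$.

{\rm(b)} Let $\phi$ and $\psi$ represent $v$ and $w$, and let them lie below and above $M_0\times\frac12$ respectively. Then every framed band sum satisfies $\ell(\phi\#\psi)=\ell(\phi)+\ell(\psi)+\theta(v,w)\tau$.

{\rm(c)} If $\rho,\rho'\in O(n+1)$ are reflections, then $\ell(\phi\circ(\rho\times\rho'))=\ell(\phi)$.
\end{lem}
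\begin{proof}
The core of $j\phi$ is unknotted. So the handlebody is a disk bundle over $S^{n+1}$ and $\ell(\phi)$ is its clutching function, which gives (a). For (b), attach both handles and slide one over the other along the band. The new handle is attached along $j(\phi\#\psi)$ and represents $x_\phi+x_\psi$. Since $x_\phi\cdot x_\psi=\pm\theta(v,w)$, the formula is (\ref{wall}). In (c) the handlebody is unchanged and $x_\phi$ is replaced by $-x_\phi$.
\end{proof}

For $f\in\Gamma(M)$ and $v\in L$, choose a framed sphere $\phi$ representing $v$ and set
$$c_f(v)=\ell\bigl((f\times\id)\circ\phi\bigr)-\ell(\phi)\in P .$$
By (a) this does not depend on $\phi$. The map $f\times\id$ preserves both halves of $M_0\times\R$ and takes band sums to band sums. Therefore
\begin{align}
c_f(v+w)&=c_f(v)+c_f(w)+\bigl(\theta(v,w)+\theta(fv,fw)\bigr)\tau,\label{c1}\\
c_{ff'}(v)&=c_f(f'v)+c_{f'}(v).\label{c2}
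\end{align}
Since $\theta(fv,fv)=\theta(v,v)$, formula (\ref{c1}) shows that $c_f$ factors through $\bar L$. Write $c_f=\sum_kc_f^k\,a_k$ and put
$$f^{(k)}(v,\epsilon)=\bigl(fv,\ \epsilon(-1)^{c^k_f(v)}\bigr).$$
All coordinates of $\tau$ are equal to $1$, so (\ref{c1}) says that each $f^{(k)}$ is an automorphism of $E$. By (\ref{c2}),
$$\Phi:\Gamma(M)\lra Q(L),\qquad f\longmapsto(f_*;f^{(1)},\dots,f^{(d)})$$
is a homomorphism.

\begin{thm}\label{quot}
The homomorphism $\Phi$ induces an isomorphism $\Gamma(M)/\Theta\cong Q(L)$.
\end{thm}
\begin{proof}
Let $f\in T(M)$ be the identity on a sphere in $M_0$ that represents $v$, and let $\phi$ be a framing of this sphere in $M_0\times\R$. By the definition of $\chi$, the framed sphere $(f\times\id)\circ\phi$ is isotopic to the twist of $\phi$ by $\chi(f)(v)$. Hence $c_f=\chi(f)$. So $\Phi$ maps the sequence (\ref{K1}) to (\ref{Qseq}) by the identity on $O(L)$ and by $\chi$ on the kernels. The theorem follows from (\ref{K2}).
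\end{proof}

\subsection{The group $\mcg(S^n\times S^n)$}

For $a,b\in P$, let $\sigma(a,b)\in\Theta$ be the boundary of the plumbing of the two $D^{n+1}$-bundles over $S^{n+1}$ classified by $a$ and $b$. Put
$$\Sigma_k=\sigma(a_k,a_k),\qquad \Sigma_K=\sigma(\tau,\tau).$$
Thus $\Sigma_K$ is the Kervaire sphere, the generator of $bP_{2n+2}$.

Fix $x_0\in S^n$. Let $e_1=[S^n\times x_0]$ and $e_{-1}=[x_0\times S^n]$ be the basis of $L_1=H_n(W_1)$, and remove a disk centred at $(-x_0,-x_0)$. Represent $a\in P$ by a smooth map from $S^n$ to the stabilizer $SO(n)$ of $x_0$ which equals $1$ near $\pm x_0$. Let $\rho$ be a reflection of $S^n$ fixing $x_0$. Consider the diffeomorphisms
\begin{align*}
A(a)(x,y)&=(a(y)x,\,y),& B(a)(x,y)&=(x,\,a(x)y),\\
F(x,y)&=(y,x),& R(x,y)&=(\rho x,\rho y).
\end{align*}
They preserve orientation, so they define elements of $\mcg(W_1)=\Gamma(W_1)$. The maps $A,B:P\to T(W_1)$ are homomorphisms, and
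$$\chi(A(a))=e_1\otimes a,\qquad \chi(B(a))=e_{-1}\otimes a .$$
The commuting involutions $F$ and $R$ induce the swap $s:e_1\leftrightarrow e_{-1}$ and the map $t=-\id$. These generate $O(L_1)\cong\Z_2^2$. Clearly $FA(a)F=B(a)$. Conjugation by $R$ replaces $a$ by the map $y\mapsto\rho\,a(\rho y)\rho$, which represents $-a=a$ because $-\rho\in SO(n+1)$. So $R$ commutes with $A(a)$ and $B(a)$.

The relation between commutators and plumbings in the next lemma goes back to Milnor \cite{Milnor}; compare \cite[Theorem 2]{Krylov}.

\begin{lem}\label{plumb}
We have $[A(a),B(b)]=\sigma(a,b)$. The pairing $\sigma$ is bilinear, and $\sigma(a_k,a_l)=0$ for $k\neq l$. In particular $2\Sigma_k=0$ and $\Sigma_1+\dots+\Sigma_d=\Sigma_K$.
\end{lem}
\begin{proof}
By (\ref{K2}) the commutator lies in the central subgroup $\Theta$. So it is bilinear in $a,b$ and has order at most two, and signs can be ignored. Write $A=A(a)$ and $B=B(b)$. For a mapping class $f$ let
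$$\varsigma(f)=(D^{n+1}\times S^n)\cup_f(S^n\times D^{n+1}).$$
Multiplying $f$ by $\Sigma\in\Theta$ changes $\varsigma(f)$ by a connected sum with $\pm\Sigma$. The map $A$ extends over $D^{n+1}\times S^n$ and $B$ extends over $S^n\times D^{n+1}$. Hence $\varsigma(BA^{-1})=S^{2n+1}$, and $\varsigma(A^{-1}B)=[A^{-1},B]=[A,B]$.

The plumbing is obtained from $D^{n+1}\times D^{n+1}$ by attaching one handle along $S^n\times D^{n+1}$ by means of $B$ and another along $D^{n+1}\times S^n$ by means of $A$. Its boundary is therefore $\varsigma(A^{-1}B)$.

Finally let $d=2$ and $k\neq l$. The plumbing for $(a_k,a_l)$ has a homology basis $x,y$ with $x\cdot y=1$, $\alpha(x)=a_k$ and $\alpha(y)=a_l$. By (\ref{wall}), $\alpha(x+y)=a_1+a_2+\tau=0$. So it is diffeomorphic to the plumbing for $(a_k,0)$, whose boundary is standard.
\end{proof}

We can now define the model.

\begin{dfn}
Put $\cG(L)=\bigl(\Theta\times C(L)\bigr)\big/\langle(\Sigma_1,z_1),\dots,(\Sigma_d,z_d)\rangle$.
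\end{dfn}

Both $\cG(L)$ and $\Gamma(M)$ are central extensions of $Q(L)$ by $\Theta$, by means of $\pi$ and $\Phi$ respectively. Denote the difference of their classes by
$$\delta(M)\in H^2(Q(L);\Theta).$$

\begin{lem}\label{one}
$\delta(W_1)=0$.
\end{lem}
\begin{proof}
Here $E$ is dihedral of order $8$, generated by the anticommuting involutions $p_{\pm1}=(e_{\pm1},1)$. The operator $h=(p_1+p_{-1})/\sqrt2$ is an orthogonal involution with $hp_1h=p_{-1}$. So
$$C(L_1)=E^d\rtimes\langle\tilde s,\tilde t\,\rangle,\qquad \tilde s=(s;h,\dots,h),\quad \tilde t=(t;1,\dots,1),$$
where $\tilde s$ and $\tilde t$ are commuting involutions. Send the elements $p_1$ and $p_{-1}$ of the $k$-th factor to $A(a_k)$ and $B(a_k)$. Send $\tilde s$ to $F$ and $\tilde t$ to $R$. By Lemma~\ref{plumb} and the relations preceding it, this defines a homomorphism $C(L_1)\to\Gamma(W_1)$ taking $z_k$ to $\Sigma_k$. It extends to a homomorphism $\Psi:\cG(L_1)\to\Gamma(W_1)$ which is the identity on $\Theta$. It remains to compare $\Phi\Psi$ with $\pi$.

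Conjugation by $p_{\pm1}$ multiplies $(v,\epsilon)$ by $(-1)^{v\cdot e_{\pm1}}$. Hence $\Phi\Psi=\pi$ on $E^d$.

Let $\phi$ be the product framing of $S^n\times x_0$ or of $x_0\times S^n$. Then $(R\times\id)\circ\phi=\phi\circ(\rho\times\rho')$ for a reflection $\rho'$, so $c_R(e_{\pm1})=0$ by Lemma~\ref{link}(c). By (\ref{c1}) the function $c_R$ is additive. Thus $c_R=0$ and $\Phi(R)=\pi(\tilde t)$.

The elements $\Phi(F)$ and $\pi(\tilde s)$ are involutions over $s$. The module $V$ is free over $\F_2[\langle s\rangle]$, so $H^1(\langle s\rangle;V)=0$ and these involutions are conjugate by some $y\in V$. Conjugation by $y$ fixes $V$ and $\pi(\tilde t)$. After conjugating $\Psi$ by a lift of $y$ we therefore have $\Phi\Psi=\pi$, and $\Psi$ is an equivalence of extensions.
\end{proof}

\subsection{The group $O_{g,g}(\Z)$ and its cohomology}

Let $I=\{\pm1,\dots,\pm g\}$. The lattice $L_g=H_n(W_g)$ has a basis $e_i$, $i\in I$, with $e_i\cdot e_{-i}=1$ and all other products zero. Put $G_g=O(L_g)=O_{g,g}(\Z)$, and let $G_1=\langle s,t\rangle$ act on the first hyperbolic plane. For $j\neq\pm i$ define
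$$x_{ij}(v)=v+(v\cdot e_j)e_i-(v\cdot e_i)e_j,\qquad w_{ij}=x_{ij}\,x_{-i,-j}\,x_{ij}.$$
Let $\Omega_g\subset G_g$ be the subgroup generated by the $x_{ij}$, so that $\Omega_1=1$. Direct calculation gives the relations
\begin{equation}\label{St}
\begin{gathered}
x_{ji}=x_{ij}^{-1},\qquad [x_{ij},x_{kl}]=1\quad(k,l\notin\{-i,-j\}),\\
[x_{ij},x_{-j,k}]=x_{ik}\quad(k\neq\pm i),\qquad [x_{ij},x_{i,-j}]=1,
\end{gathered}
\end{equation}
\begin{equation}\label{Wrel}
w_{ij}=w_{-i,-j},\qquad w_{12}^4=1,\qquad w_{12}^2=w_{1,-2}^2 .
\end{equation}
For $g\geq3$ the relations (\ref{St}) define the Steinberg group $St_g$ of type $D_g$ over $\Z$. We use two known facts about it.
\begin{itemize}
\item[(S1)] For $g\geq3$, the kernel of $St_g\to Spin_{g,g}(\Z)$ is generated by the central element $w_{12}^4=\{-1,-1\}$, whose square is trivial \cite{Behr,Stein2}.
\item[(S2)] For $g\geq5$, the group $St_g$ is centrally closed, that is, $H_1(St_g)=H_2(St_g)=0$ \cite{Stein1,KS}.
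\end{itemize}

\begin{lem}\label{orth}
We have $G_g=\Omega_g\rtimes G_1$. For $g\geq2$, the relations {\rm(\ref{St})} and {\rm(\ref{Wrel})} present $\Omega_g$. For $g\geq5$, the group $\Omega_g$ is perfect and $|H_2(\Omega_g)|\leq4$.
\end{lem}
\begin{proof}
Write a vector $\sum v_ie_i\in L_2$ as the matrix
$\left(\begin{smallmatrix}v_1&-v_2\\ v_{-2}&v_{-1}\end{smallmatrix}\right)$, whose determinant is $v\cdot v/2$. Then $x_{12},x_{-1,-2}$ are the elementary row operations and $x_{1,-2},x_{-1,2}$ are the elementary column operations. So $\Omega_2=(SL_2(\Z)\times SL_2(\Z))/\{\pm1\}$. The presentation for $g=2$ now follows from $SL_2(\Z)=\langle y,u\mid yuy=uyu,\ (yuy)^4=1\rangle$.

By the Smith normal form, $\Omega_2$ moves any vector into the second hyperbolic plane, and it moves a primitive isotropic vector to $e_2$. Applying this to successive pairs of planes, we see that for $g\geq2$ the group $\Omega_g$ moves any primitive isotropic vector to $e_g$. The elements $x_{gj}$ fix $e_g$, and they generate a group that is transitive on the isotropic vectors $v$ with $v\cdot e_g=1$. Hence $G_g=\Omega_gG_{g-1}$, and by induction $G_g=\Omega_gG_1$.

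The group $G_1$ permutes the generators of $\Omega_g$, so it normalizes $\Omega_g$. These generators lie in the identity component of $O_{g,g}(\R)$, while the four elements of $G_1$ lie in different components. Thus $\Omega_g\cap G_1=1$.

The kernel of $Spin_{g,g}(\Z)\to G_g$ has order two. Its generator is $w_{12}^2w_{1,-2}^{-2}$, since this element acts as $1$ in the vector representation and as $-1$ in the spin representation. With (S1) this gives the presentation for $g\geq3$, and shows that the kernel of $St_g\to\Omega_g$ has order at most $4$. The last assertion follows from (S2) and the five-term exact sequence in homology.
\end{proof}

\begin{lem}\label{H1}
For $g\geq4$ we have $H^1(G_g;\bar L_g)=0$.
\end{lem}
\begin{proof}
The normal subgroup $\Omega_g$ fixes no nonzero vector of $\bar L_g$. So it suffices to show that every crossed homomorphism $\zeta:\Omega_g\to\bar L_g$ is principal.

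Fix $i,j$ and an index $l\notin\{-i,-j\}$. Choose $k\notin\{\pm i,\pm j,\pm l\}$. Since $x_{ij}$ and $x_{kl}$ commute,
$$(x_{kl}-1)\zeta(x_{ij})=(x_{ij}-1)\zeta(x_{kl}).$$
The coefficient of $e_k$ in this equation gives $\zeta(x_{ij})\cdot e_l=0$. Hence $\zeta(x_{ij})$ lies in the span of $e_i$ and $e_j$, and $\zeta(x_{ji})=\zeta(x_{ij})$. We may therefore write
$$\zeta(x_{ij})=\beta_{ij}e_i+\beta_{ji}e_j .$$
Let $|i|,|j|,|k|$ be distinct. Applying $\zeta$ to $x_{ij}x_{-j,k}=x_{ik}x_{-j,k}x_{ij}$ gives
$$\zeta(x_{ik})=\beta_{-j,k}\,e_i+\beta_{ji}\,e_k .$$
So $\beta_{ik}=\beta_{-j,k}$, and $\beta_{ik}$ depends only on $k$. Choose $y\in\bar L_g$ with $y\cdot e_k=\beta_{ik}$ for all $k$. Then $\zeta(x_{ik})=(x_{ik}-1)y$ for every generator.
\end{proof}

\begin{lem}\label{detect}
Let $g\geq5$, and give $L_g$ the sum of $g$ Seifert forms of genus one. Then block sum induces an injection
$$H^2(Q(L_g);\Theta)\lra H^2(Q(L_1)^g;\Theta).$$
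\end{lem}
\begin{proof}
We first prove the same statement for the inclusion $G_1^g\subset G_g$. By Lemma~\ref{orth} and the Lyndon--Hochschild--Serre spectral sequence,
$$H_1(G_g)\cong G_1,\qquad |H_2(G_g)|\leq|H_2(G_1)|\cdot|H_2(\Omega_g)|\leq8 .$$
The map $BG_g\to BO_{g,g}(\R)\simeq BO(g)\times BO(g)$ defines two vector bundles $\xi^+$ and $\xi^-$. Let $r_i^\pm\in G_1^g$ be the reflection in $e_i\pm e_{-i}$. The commuting pairs
$$(r_1^+,r_2^+),\qquad(r_1^-,r_2^-),\qquad(r_1^+,r_1^-)$$
define three tori in $BG_1^g$. Over $BG_1^g$ the bundle $\xi^\pm$ is the sum of the line bundles spanned by the vectors $e_i\pm e_{-i}$. Therefore the Stiefel--Whitney classes
$$w_2(\xi^+),\qquad w_2(\xi^-),\qquad w_1(\xi^+)w_1(\xi^-)$$
evaluate on the three tori to the identity matrix. So the image of $H_2(G_1^g)$ in $H_2(G_g)$ has at least $8$ elements, and it is the whole group. The map $H_1(G_1^g)\to H_1(G_g)$ is a split surjection. By the universal coefficient theorem, $H^2(G_g;\Theta)\to H^2(G_1^g;\Theta)$ is injective.

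Now suppose that $\delta\in H^2(Q(L_g);\Theta)$ vanishes on $Q(L_1)^g$. Then it vanishes on $V$, which is contained in this subgroup. The spectral sequence of (\ref{Qseq}) gives an exact sequence
$$H^2(G_g;\Theta)\to\ker\bigl(H^2(Q(L_g);\Theta)\to H^2(V;\Theta)\bigr)\to H^1(G_g;\Hom(V,\Theta)).$$
The module $\Hom(V,\Theta)$ is a finite sum of copies of $\bar L_g$, so the last group is zero by Lemma~\ref{H1}. Hence $\delta$ is pulled back from a class $\bar\delta$ on $G_g$. The elements $\pi(\tilde s)$ and $\pi(\tilde t)$ split $Q(L_1)\to G_1$, so $\bar\delta$ vanishes on $G_1^g$. By the first step $\bar\delta=0$.
\end{proof}

\subsection{The central extension}

\begin{thm}\label{main}
Let $n\geq4$ be even, and let $M$ be a closed oriented $(n-1)$-connected almost parallelizable $2n$-manifold with intersection lattice $L\neq0$. Then $\Gamma(M)$ and $\cG(L)$ are equivalent as central extensions of $Q(L)$ by $\Theta_{2n+1}$. Consequently
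$$\mcg(M)\cong\bigl(\Theta_{2n+1}\times C(L)\bigr)\big/\langle(\Sigma_M,1),(\Sigma_1,z_1),\dots,(\Sigma_d,z_d)\rangle .$$
\end{thm}
\begin{proof}
We must show that $\delta(M)=0$. First we check that this statement does not depend on the embedding $j$. Let $j'$ be another embedding, with associated $\theta'$, $E'$ and $\ell'$. By Lemma~\ref{link}, the difference $b(v)=\ell'(\phi)-\ell(\phi)$ depends only on the class $v$ of $\phi$, and
$$b(v+w)=b(v)+b(w)+\bigl(\theta(v,w)+\theta'(v,w)\bigr)\tau .$$
As before, $b$ factors through $\bar L$, and its coordinates define isomorphisms
$$b_k:E\lra E',\qquad (v,\epsilon)\longmapsto\bigl(v,\epsilon(-1)^{b^k(v)}\bigr).$$
Since $c'_f(v)=c_f(v)+b(fv)-b(v)$, the automorphism of $E'$ defined by $f$ is $b_kf^{(k)}b_k^{-1}$. Each $b_k$ is induced by an isometry of the representation spaces. These isometries identify the two versions of $C(L)$ and fix the elements $z_k$. So they identify the two versions of $\delta(M)$.

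Next let $M=M'\#M''$. Embed $M_0'\times\R$ and $M_0''\times\R$ in disjoint balls, and join them by a band to obtain $j$. Then $\theta=\theta'\oplus\theta''$. The boundary connected sum $f$ of two diffeomorphisms $f'$ and $f''$ satisfies $c_f(v'+v'')=c_{f'}(v')+c_{f''}(v'')$. Hence the two homomorphisms
$$\Gamma(M')\times\Gamma(M'')\lra\Gamma(M),\qquad \cG(L')\times\cG(L'')\lra\cG(L)$$
both cover the block sum $Q(L')\times Q(L'')\to Q(L)$. Both restrict to the addition map on $\Theta\times\Theta$. It follows that
\begin{equation}\label{add}
\delta(M)\big|_{Q(L')\times Q(L'')}=\mathrm{pr}_1^*\,\delta(M')+\mathrm{pr}_2^*\,\delta(M'').
\end{equation}

By (\ref{add}) and Lemma~\ref{one}, the class $\delta(W_g)$ vanishes on $Q(L_1)^g$. So $\delta(W_g)=0$ for $g\geq5$ by Lemma~\ref{detect}. For an arbitrary $M$, Lemma~\ref{double} gives $M\#(-M)\#W_5\cong W_{2m+5}$. Restricting (\ref{add}) to the first factor, we get $\delta(M)=0$.
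\end{proof}

\rem Lemma~\ref{double} also holds for odd $n$, and Kreck's sequences show that $\Gamma(M)\to\Gamma(W_{2m})$ is injective. So for the manifolds of Kervaire invariant one, which are left aside in \cite{Kra}, the central extension by $\Theta$ is the restriction of the one computed there.

\subsection{Generators and relations}

Let $i\mapsto\hat\imath$ be the permutation of $I$ that exchanges $1$ and $-1$ and fixes the other indices.

\begin{thm}\label{pres}
For every even $n\geq4$ and every $g\geq1$, the group $\mcg(W_g)$ has the following finite presentation. The generators are the elements of $\Theta_{2n+1}$, the elements $A_i(a)$ for $i\in I$ and $a\in P$, the elements $X_{ij}$ for $i,j\in I$ with $j\neq\pm i$, and two further elements $F,R$. The relations are those of the group $\Theta_{2n+1}$, the relations making it central, and
\begin{align*}
&A_i(a)A_i(b)=A_i(a+b),\\
&[A_i(a),A_{-i}(b)]=\sigma(a,b),\qquad [A_i(a),A_j(b)]=1\quad(j\neq-i),\\[3pt]
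&[X_{ij},A_{-j}(a)]=A_i(a),\qquad [X_{ij},A_k(a)]=1\quad(k\neq-i,-j),\\[3pt]
&X_{ji}=X_{ij}^{-1},\qquad [X_{ij},X_{kl}]=1\quad(k,l\notin\{-i,-j\}),\\
&[X_{ij},X_{-j,k}]=X_{ik}\quad(k\neq\pm i),\qquad [X_{ij},X_{i,-j}]=A_i(\tau),\\[3pt]
&N_{ij}=N_{-i,-j},\qquad N_{12}^4=1,\qquad N_{12}^2=N_{1,-2}^2,\\[3pt]
&F^2=R^2=(FR)^2=1,\qquad FA_i(a)F=A_{\hat\imath}(a),\qquad RA_i(a)R=A_i(a),\\
&FX_{ij}F=X_{\hat\imath\hat\jmath},\qquad
RX_{ij}R=\begin{cases}X_{ij}^{-1}&\text{if }1\in\{|i|,|j|\},\\ X_{ij}&\text{otherwise.}\end{cases}
\end{align*}
Here $N_{ij}=X_{ij}X_{-i,-j}X_{ij}$. For $g=1$ there are no $X_{ij}$, and the relations involving them are omitted.
\end{thm}
\begin{proof}
By Theorem~\ref{main} we may work in $\cG(L_g)$. The involutions $p_i=(e_i,1)\in E$ commute with each other, except that $p_ip_{-i}=-p_{-i}p_i$. Put
$$u_{ij}=\tfrac12(1+p_i+p_j-p_ip_j).$$
This is an orthogonal involution, and $u_{ij}=u_{ji}$. On the eigenspace where $p_i=(-1)^\epsilon$ it acts as $p_j^\epsilon$. It follows that $[u_{ij},p_{-j}]=p_i$, and that $u_{ij}$ commutes with $p_k$ for $k\neq-i,-j$. So $u_{ij}$ lies in $\cC$ and has the same image in $O(\bar L_g)$ as $x_{ij}$. For $a=\sum\epsilon_ka_k$ define
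\begin{align*}
A_i(a)&=(1;p_i^{\epsilon_1},\dots,p_i^{\epsilon_d}),& X_{ij}&=(x_{ij};u_{ij},\dots,u_{ij}),\\
F&=(s;h,\dots,h),& R&=(t;1,\dots,1).
\end{align*}
The first three lines and the last two lines of relations follow from these formulas and Lemma~\ref{plumb}. So does the fourth line.

For the fifth line, let $k\neq-i,\pm j$, and consider a joint eigenspace where $p_i=(-1)^\epsilon$ and $p_k=(-1)^{\epsilon'}$. On it
$$[u_{ij},u_{-j,k}]=[p_j^\epsilon,p_{-j}^{\epsilon'}]=(-1)^{\epsilon\epsilon'}.$$
So this commutator is $u_{ik}$ if $k\neq i$, and it is $p_i$ if $k=i$. Since $\tau=\sum a_k$, the second case gives $[X_{ij},X_{i,-j}]=A_i(\tau)$.

For the sixth line, note that $p_{\pm i},p_{\pm j}$ generate a copy of the matrix algebra $M_4(\R)$. Choose a basis of $\R^4$ indexed by $(\epsilon,\epsilon')\in\F_2^2$, on which $p_i$ and $p_{-j}$ act by $(-1)^\epsilon$ and $(-1)^{\epsilon'}$, while $p_{-i}$ and $p_j$ shift $\epsilon$ and $\epsilon'$. Then $u_{ij}$ and $u_{-i,-j}$ permute this basis by
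$$(\epsilon,\epsilon')\mapsto(\epsilon,\epsilon+\epsilon'),\qquad(\epsilon,\epsilon')\mapsto(\epsilon+\epsilon',\epsilon').$$
Both triple products are the involution exchanging $\epsilon$ and $\epsilon'$. Together with (\ref{Wrel}) this gives the sixth line.

We thus have a homomorphism from the presented group to $\cG(L_g)$. In the presented group, $\Theta$ and the $A_i(a)$ generate a normal subgroup of order at most $|\Theta|\,|P|^{2g}$. It maps onto the kernel of $\cG(L_g)\to G_g$, which has exactly this order. By Lemma~\ref{orth}, the factor group maps isomorphically to $G_g$. So the homomorphism is an isomorphism.
\end{proof}

\section{Splitting of the extensions}

We now use the model to decide when the extensions split. We begin with the extension by homotopy spheres, and then turn to the extensions of $O(L)$. Write $\Theta_M=\Theta/\langle\Sigma_M\rangle$.

\subsection{The extension by homotopy spheres}

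The spheres $\Sigma_k$ can be identified from known results. The group $bP_{2n+2}$ has order at most two. Its generator $\Sigma_K$ is standard exactly for $n=6,14,30,62$, by the solution of the Kervaire invariant problem (see \cite{HHR,LWX} and the references there). If $d=1$, then $\Sigma_1=\Sigma_K$.

Suppose that $8\mid n$. Burklund and Senger \cite{BS}, completing work of several authors, show that for $n\geq16$ a homotopy sphere bounding an $n$-connected $(2n+2)$-manifold lies in $bP_{2n+2}$. They also show that this fails for $n=8$. Now $\Sigma_1+\Sigma_2=\Sigma_K\neq0$. So for $n\geq16$ one of $\Sigma_1,\Sigma_2$ is standard and the other is $\Sigma_K$. By Wall's classification, the $n$-connected manifolds in question are boundary connected sums of plumbings of two disk bundles, so their boundaries lie in $\langle\Sigma_1,\Sigma_2\rangle$. Hence for $n=8$ the spheres $\Sigma_1,\Sigma_2$ generate a copy of $\Z_2^2$.

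\begin{thm}\label{central}
The following conditions are equivalent.
\begin{itemize}
\item[\rm(a)] The extension $0\to\Theta_M\to\mcg(M)\to Q(L)\to1$ splits.
\item[\rm(b)] The kernel of $\mcg(M)\to O(L)$ is abelian.
\item[\rm(c)] All the spheres $\Sigma_k$ vanish in $\Theta_M$.
\end{itemize}
For $M=W_g$ they hold exactly when $n=6,14,30,62$.
\end{thm}
\begin{proof}
If (a) holds, the kernel in (b) is $\Theta_M\times V$. By Theorem~\ref{main}, this kernel is generated by $\Theta_M$ and the image of $E^d$, so its commutator subgroup is generated by the $\Sigma_k$. Thus (b) implies (c). If (c) holds, Theorem~\ref{main} gives $\mcg(M)\cong\Theta_M\times Q(L)$. For $W_g$, condition (c) implies $\Sigma_K=0$. Conversely, $\Sigma_K=0$ only for the four listed values of $n$, and for these $d\leq1$.
\end{proof}

\subsection{Extensions of the orthogonal group}

For $n=6$, Theorem~\ref{main} says that $\mcg(M)\cong\Theta_M\times O(L)$. For the other $n$ there is an obstruction coming from reflections. Its counterpart for the finite group $\Aut(E)$ is a theorem of Griess \cite{Griess}.

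Call $w\in L$ a {\it root} if $w\cdot w=\pm2$, and let $r_w$ be the reflection in $w$. Choose a lift $\hat w\in E$. Then $\hat w^2=-1$, so $u=(1+\hat w)/\sqrt2$ is orthogonal and $u^2=\hat w$. Conjugation by $u$ fixes the elements of $E$ that commute with $\hat w$, and it multiplies the others by $\hat w$. Thus we may define
$$\nu_w=\pi(r_w;u,\dots,u)\in Q(L).$$
We have $\nu_w^2=w\otimes\tau$, and $\nu_v$ commutes with $\nu_w$ when $v\cdot w=0$.

\rem In $\cG(L)$ the element $(r_w;u,\dots,u)$ has fourth power $\Sigma_K$. Its order is $2$ if $n=6$, it is $4$ if $n=14,30,62$, and it is $8$ otherwise. These are the orders found by Keating and Randal-Williams \cite{KRW} for the smooth Dehn twist of $T^*S^n$.
\medskip

Given a homomorphism $J:P\to\Pi$ of abelian groups, let $Q_\Pi$ be the extension of $O(L)$ by $L\otimes\Pi$ obtained from (\ref{Qseq}) by pushing out along $\id\otimes J$. Suppose that it splits. Write the image of $r_w$ under the splitting as $y_w\nu_w$, with $y_w\in L\otimes\Pi=\Hom(L,\Pi)$. Since $r_v^2=1$,
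\begin{equation}\label{sq}
y_v+r_vy_v=v\otimes J\tau .
\end{equation}
If $v$ and $w$ are orthogonal roots, their reflections commute, and so $(r_w-1)y_v=(r_v-1)y_w$. This reads $w\otimes y_v(w)=\pm\, v\otimes y_w(v)$. Hence
\begin{equation}\label{perp}
y_v(w)=0\quad\text{if $v,w$ are orthogonal roots forming part of a basis of $L$.}
\end{equation}

\begin{lem}\label{nonsplit}
If $L$ is indefinite of rank at least $6$ and $J\tau\neq0$, then $Q_\Pi\to O(L)$ does not split.
\end{lem}
\begin{proof}
Write $L=L_1\oplus L'$, where $L'$ is a sum of hyperbolic planes and copies of $\pm E_8$. The lattice $L'$ is spanned by roots. Indeed, $E_8$ is spanned by roots, and an isotropic basis vector $e$ of a hyperbolic summand equals $(e+w)-w$ for a root $w$ in another summand.

The lattice $L'$ also contains a primitive vector $x$ with $x\cdot x\in\{0,\pm4\}$. Denote the roots $e_1\pm e_{-1}$ by $v$ and $v'$, in such an order that $v'+x$ is a root. Then $v^\perp=\Z v'\oplus L'$ is spanned by $v'+x$ and the roots of $L'$. Each of these, together with $v$, forms part of a basis.

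If there is a splitting, then $y_v$ vanishes on $v^\perp$ by (\ref{perp}). So $y_v=v\otimes b$ for some $b\in\Pi$. Then $y_v+r_vy_v=0$, which contradicts (\ref{sq}).
\end{proof}

\begin{thm}\label{split}
Let $n\neq6$, and let $L$ be indefinite of rank $2m$.
\begin{itemize}
\item[\rm(a)] The map $\mcg(M)/\Theta_M\to O(L)$ splits if and only if $m\leq2$.
\item[\rm(b)] The map $\mcg(M)\to O(L)$ splits if and only if either $m=1$, or $m=2$ and $\Sigma_K$ is divisible by $2$ in $\Theta_M$.
\end{itemize}
\end{thm}
\begin{proof}
For $m\geq3$ neither map splits, by Lemma~\ref{nonsplit} with $J=\id$. For $m=1$ both are split by $\tilde s$ and $\tilde t$. It remains to treat $L=L_2$.

Realize $E$ as the group of maps $x\mapsto axb$ of the quaternions, with $a,b\in\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$. Let $\lambda$ and $\mu$ be left multiplication by $(-1+\mathbf i+\mathbf j+\mathbf k)/2$ and by $(\mathbf i-\mathbf j)/\sqrt2$, and let $\kappa$ be quaternionic conjugation. These three maps normalize $E$. On $E/\{\pm1\}=\Z_2^2\oplus\Z_2^2$, the maps $\lambda,\mu$ generate the symmetric group $S_3$ acting on the first summand, and $\kappa$ exchanges the summands. So they generate $S_3\wr\Z_2$, which is all of $O^+_4(\F_2)$ since both groups have order $72$. This group has the defining relations
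$$\lambda^3=\mu^2=\kappa^2=1,\qquad \mu\lambda\mu^{-1}=\lambda^{-1},\qquad
\bigl[\langle\lambda,\mu\rangle,\ \kappa\langle\lambda,\mu\rangle\kappa^{-1}\bigr]=1 .$$
All of them hold in $\cC$, except that $\mu^2=-1$. Hence $\Aut(E)\to O(\bar L)$ splits, and (a) follows.

By Theorem~\ref{main}, $\mcg(M)$ is the pullback of a finite extension of $O(\bar L)$, which is defined in the same way with $O(\bar L)$ in place of $O(L)$. In this finite group the diagonal copies of $\lambda,\mu,\kappa$ satisfy the above relations, except that $\mu^2=\Sigma_1+\dots+\Sigma_d=\Sigma_K$. If $\Sigma_K=2\Sigma$ in $\Theta_M$, we replace $\mu$ by $\Sigma\mu$ and obtain a splitting.

Conversely, suppose that $\mcg(M)\to O(L)$ splits, and consider the induced splitting of (\ref{Qseq}). Take $v=e_1+e_{-1}$ and $\hat v=p_1p_{-1}$. Formula (\ref{sq}) gives $y_v(v)=\tau$. Formula (\ref{perp}), applied to the roots $e_1-e_{-1}+e_{\pm2}$, then gives $y_v(e_{\pm2})=\tau$. So for some $a\in P$,
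$$y_v=e_1\otimes a+e_{-1}\otimes(a+\tau)+(e_2+e_{-2})\otimes\tau .$$
The splitting therefore sends $r_v$ to an element $\Sigma\cdot(r_v;u_1,\dots,u_d)$, where $\Sigma\in\Theta_M$ and each $u_k$ has the form
$$p_{\pm1}\,\frac{1+p_1p_{-1}}{\sqrt2}\;p_2p_{-2}=\frac{p_{-1}\pm p_1}{\sqrt2}\;p_2p_{-2}.$$
The first factor on the right is an involution. It commutes with $p_2p_{-2}$, whose square is $-1$. Thus $u_k^2=-1$ for all $k$, and the relation $r_v^2=1$ gives $2\Sigma+\Sigma_K=0$ in $\Theta_M$.
\end{proof}

\rem By Brumfiel \cite{Bru}, $bP_{2n+2}$ is a direct summand of $\Theta_{2n+1}$ when $n+2$ is not a power of two. For these $n$ the map $\mcg(W_2)\to O_{2,2}(\Z)$ does not split. It does split for $n=6,14,30,62$. For $n=2^k-2\geq126$, Theorem~\ref{split} shows that it splits exactly when $bP_{2n+2}$ is not a direct summand of $\Theta_{2n+1}$. We do not know whether this ever happens.

\subsection{On the group of homotopy equivalences}

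Let $\mathcal E(W_g)$ be the group of homotopy classes of orientation preserving homotopy equivalences of $W_g$. Let $\Pi\subset\pi_{2n+1}(S^{n+1})$ be the image of the suspension of $\pi_{2n}(S^n)$. By Baues \cite[Theorem 10.3]{Baues} (see also \cite[\S1.1]{Crowley}), $\mathcal E(W_g)$ is an extension of $O_{g,g}(\Z)$ by $L_g\otimes\Pi$. Moreover, the natural map $\mcg(W_g)/\Theta\to\mathcal E(W_g)$ induces $\id\otimes J$ on the kernels, where $J:P\to\Pi$ is the $J$-homomorphism. By Theorem~\ref{quot}, this means that $\mathcal E(W_g)\cong Q_\Pi$.

\begin{cor}
For even $n\geq4$, the map $\mathcal E(W_g)\to O_{g,g}(\Z)$ splits if and only if $g\leq2$ or $n=6$. In all other cases the standard action of $O_{g,g}(\Z)$ on $H_n(W_g)$ is not induced by an action on $W_g$, even up to homotopy.
\end{cor}
\begin{proof}
If $g\leq2$ or $n=6$, then (\ref{Qseq}) splits, and so does its pushout. Up to sign, $J\tau$ is the Whitehead square $[\iota_{n+1},\iota_{n+1}]$. It is nonzero for $n\neq6$ by Adams' theorem on the Hopf invariant. So Lemma~\ref{nonsplit} applies in the remaining cases.
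\end{proof}

\end{document}
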